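\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Nid}{\mathfrak{N}_{\mathrm{id}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Dirichlet means and the document length required by\\ over-fitted admixture models with unknown concentration}
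\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Latent Dirichlet Allocation is often fitted with too many topics and with the Dirichlet concentration learned from the data. We determine the order of the document length that this requires. Suppose that the $K_0\ge2$ true topics span an affine space of dimension $d$ and that $K$ topics are fitted. The shortest length at which the parameters are identifiable, and the shortest at which a sharp inverse bound holds, are both of order $K^{1/d}$. There is exactly one exception: for three linearly independent topics with Dirichlet parameter $(1,1,1)$, the length is $2K/3+O(1)$. For collinear topics it is exactly $2K$. For linearly independent topics, four words suffice as long as $K\le K_0(K_0+1)/2-2$. When the concentration is known, $2(K_0-d+1)$ words suffice for every $K$. These bounds give posterior contraction rates from $m$ documents of $m^{-1/2}$ for the concentration and $m^{-1/4}$ for the mixing measure, without logarithmic factors.
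\end{abstract}

\noindent\textit{Keywords:} Latent Dirichlet Allocation, Dirichlet mean, identifiability, inverse bound, contraction rate.

\section{Introduction}

Admixture models describe each group of observations as a mixture of shared components, with proportions that vary between groups. The standard example is Latent Dirichlet Allocation (LDA) \cite{BNJ,PSD}, in which the groups are documents, the components are topics and the proportions are Dirichlet. Two quantities are rarely known in applications: the number of topics, and the concentration, which is the sum of the Dirichlet parameters. A common response is to fit a generous number $K$ of topics and to estimate the concentration along with them.

Existing theory treats these two difficulties separately. Do, Chakraborty, Terhorst and Nguyen \cite{DCTN} allow $K$ to exceed the true number $K_0$ but fix the concentration. They bound a Wasserstein distance between parameters by the distance between document distributions. This \emph{inverse bound} holds for documents of $K_0+K-1$ words, or of four words if the true topics are linearly independent. They leave the unknown concentration as an open problem. Nguyen and Ho \cite{NH} recently solved it for $K=K_0$, showing that $2K$ words are sufficient and, in the worst case, necessary.

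This paper treats both difficulties together, for every true parameter. The main result (Theorem~\ref{thm:main}) is that the required length has order $K^{1/d}$, where $d$ is the affine dimension of the true topics, with a single exception. Thus no fixed length serves all $K$, even under linear independence or anchor words, while $2K$ has the correct order only for collinear topics and in the exceptional case. We also remove the dependence on $K$ from the bound of \cite{DCTN} for known concentration (Proposition~\ref{prop:known}), and derive posterior contraction rates (Theorem~\ref{thm:post}).

The approach is to fix the true document distribution and ask which mixing measure would reproduce it at a wrong concentration. The answer is a linear functional on polynomials, and a fitted model reproduces the data exactly when it is a quadrature rule for this functional. We show that the functional has a bounded density away from finitely many hyperplanes (Lemma~\ref{lem:reg}). We then find all cases in which it is a positive measure carried by those hyperplanes (Lemma~\ref{lem:rigid}).

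Section~\ref{sec:corr} sets up this correspondence and reviews related work. Section~\ref{sec:inv} states the inverse bounds, Section~\ref{sec:post} the contraction rates, and Section~\ref{sec:disc} what remains open. The two central lemmas are proved in Section~\ref{sec:proofs} and the other results in the appendices.

\subsection{Notations}

Let $\Delta$ be the simplex of distributions on a vocabulary $[V]$. Let $\cO_K$ be the set of probability measures on $\Delta$ with at most $K$ support points, and $\cO_\infty$ the set of all probability measures on $\Delta$. Let $\cP_N$ be the space of polynomial functions of degree at most $N$ on $\Delta$. Measures are regarded as linear functionals, and
\[
\|L\|_N=\sup\{|L(P)|:P\in\cP_N,\ \sup\nolimits_\Delta|P|\le1\}.
\]
We write $d_{TV}$, $d_H$, $d_{KL}$ and $W_r$ for total variation, Hellinger distance (with $d_H^2\le d_{TV}\le\sqrt2d_H$), Kullback--Leibler divergence and Wasserstein distance.

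The true concentration is $a>0$. The true mixing measure is $G_0=\sum_{k=1}^{K_0}w_k\delta_{\theta_k}$, with positive weights and distinct topics. We assume $K_0\ge2$, since with one topic the concentration has no effect on the data. Put $\alpha=aG_0$ and $\alpha_k=aw_k$. The set of true topics is $S$, its convex hull is $\cC$, its affine hull is $\cA$, and $d=\dim\cA$. The topics are linearly independent exactly when $d=K_0-1$. For an affine function $\ell$ we write $\ell_k=\ell(\theta_k)$. Constants in $\lesssim$ and $\asymp$ may depend on $(a,G_0)$. In inverse bounds they may also depend on $N$ and $K$.

\section{Correspondence between models with different concentrations}\label{sec:corr}

\subsection{Hierarchical models and their moment functionals}

For $b>0$ and $G\in\cO_\infty$, a document of length $N$ is generated by
\[
Q\sim\mathrm{DP}(bG),\qquad \eta=\int\theta\,dQ(\theta),\qquad X_1,\dots,X_N\mid\eta\overset{\rm iid}{\sim}\mathrm{Categorical}(\eta),
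\]
where DP denotes the Dirichlet process. For $G\in\cO_K$ this is LDA with at most $K$ topics. Let $\mu_{b,G}$ be the law of $\eta$ and $p_{b,G,N}$ the law of the document. We include $b=0$ by setting $\mu_{0,G}=G$, which gives the mixture of products. For the truth we write $\mu_0$ and $p_{0,N}$. The monomials of degree $N$ span $\cP_N$, so $d_{TV}(p_{b,G,N},p_{0,N})\asymp\|\mu_{b,G}-\mu_0\|_N$.

For a probability measure $\mu$ on $\Delta$, define a linear functional $L_b[\mu]$ on polynomials by $L_b[\mu](1)=1$ and
\begin{equation}\label{eq:L}
\frac1b\log\int(1-\tau\ell)^{-b}d\mu=\sum_{n\ge1}\frac{\tau^n}{n}L_b[\mu](\ell^n)\qquad\text{for all affine }\ell.
\end{equation}
This is consistent. Imposing \eqref{eq:L} for the $\ell$ that vanish at a fixed point defines the functional degree by degree. The case $\ell+c$ then follows by factoring $1-\tau c$ out of $1-\tau(\ell+c)$. In particular, the construction commutes with affine maps.

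On $\cP_N$, the functional $L_b[\mu]$ is a polynomial in $b$ and in the moments of $\mu$ of order at most $N$, and $L_0[\mu]=\mu$. The map from moments to $L_b[\mu]$ is triangular and invertible for $b\ge0$. The Cifarelli--Regazzini identity \cite{CR},
\[
\int z^{-b}d\mu_{b,G}=\exp\Big(-b\int\log z\,dG\Big)\qquad\text{for positive affine }z,
\]
says that $L_b[\mu_{b,G}]=G$. This is the generating function form of \cite[Theorem~1]{DCTN}. Its second order term gives
\begin{equation}\label{eq:var}
\Var_{\mu_{b,G}}(\ell)=\Var_G(\ell)/(b+1).
\end{equation}

From now on $L_b=L_b[\mu_0]$. Thus $L_a=G_0$, and $L_b(P)$ depends only on the restriction of $P$ to $\cA$. Call $(b,G)$ an \emph{$N$-match} if $p_{b,G,N}=p_{0,N}$. The preceding remarks give
\begin{equation}\label{eq:match}
\begin{gathered}
(b,G)\text{ is an $N$-match}\iff G=L_b\text{ on }\cP_N,\\
\|G-L_b\|_N\lesssim d_{TV}(p_{b,G,N},p_{0,N})\quad\text{uniformly for bounded }b.
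\end{gathered}
\end{equation}
By \eqref{eq:var}, the mixing measure of a match with $N\ge2$ has support with affine hull $\cA$.

For $0<b<a$ put $s=a-b$ and
\[
J(z)=\int_0^\infty u^{s-1}\prod_{k=1}^{K_0}(z_k+u)^{-\alpha_k}\,du,\qquad z\in\big(\mathbb C\setminus(-\infty,0]\big)^{K_0}.
\]
For an affine function $z$ we write $J(z)$ for $J(z_1,\dots,z_{K_0})$. If $q\sim\mathrm{Dir}(\alpha_1,\dots,\alpha_{K_0})$, then $\E(\langle q,z\rangle+u)^{-a}=\prod_k(z_k+u)^{-\alpha_k}$. Integrating against $u^{s-1}du$, and then substituting $u\mapsto1/u$, gives the classical formulas \cite{Carlson}
\begin{equation}\label{eq:J}
\frac{J(z)}{J(\one)}=\E\langle q,z\rangle^{-b}=\prod_kz_k^{-\alpha_k}\;\E\Big(\sum_k\frac{q_k}{z_k}\Big)^{-s}.
\end{equation}
With $\partial_\ell=\sum_k\ell_k\,\partial/\partial z_k$, polarizing \eqref{eq:L} gives, for affine $\ell^1,\dots,\ell^n$,
\begin{equation}\label{eq:der}
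\partial_{\ell^1}\cdots\partial_{\ell^n}\log J(\one)=(-1)^n(n-1)!\;bL_b(\ell^1\cdots\ell^n).
\end{equation}

\subsection{Changing the concentration}

Let $\nu=-\partial_b(bL_b)|_{b=a}$. The first lemma is the transversality argument of Nguyen and Ho \cite{NH}, in the form needed here.

\begin{lemma}\label{lem:1d}
Let $\ell$ be affine and take the values $x_1<\dots<x_r$ on $S$, where $r\ge2$.
\begin{enumerate}
\item[(a)] There are random variables $\xi_j\in(x_j,x_{j+1})$ with atomless laws such that, for every polynomial $f$,
\[
\nu(f(\ell))=\E\sum_{j<r}f(\xi_j)-\sum_{k\le r}f(x_k).
\]
\item[(b)] If $0\le b<a$, then $L_b(f(\ell))>0$ for every polynomial $f\not\equiv0$ that is nonnegative on $[x_1,x_r]$.
\end{enumerate}
\end{lemma}

So for collinear topics every smaller concentration is compatible with some positive mixing measure. In higher dimensions this fails.

\begin{lemma}\label{lem:local}
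If $d\ge2$, there are $N_0\ge2K_0$, $\epsilon_0\in(0,a)$ and $c>0$ such that $\|G-L_b\|_{N_0}\ge c(a-b)$ for all $G\in\cO_\infty$ and $b\in[a-\epsilon_0,a]$.
\end{lemma}

The next two lemmas are the core of the paper. A \emph{spanned hyperplane} is a hyperplane of $\cA$ that is the affine hull of some true topics. We call the truth the \emph{uniform triangle} if $K_0=3$, $d=2$ and $\alpha_1=\alpha_2=\alpha_3=1$.

\begin{lemma}[Regularity]\label{lem:reg}
There are a polynomial $\phi\ge0$, whose zero set in $\cA$ is the union of the spanned hyperplanes, and a constant $C$ such that
\[
|L_b(\phi P)|\le C\int_{\cC}|P(\theta)|\,d\theta\qquad\text{for all polynomials $P$ and all }0\le b<a.
\]
\end{lemma}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $d\ge2$ and $0<b<a$. The functional $L_b$ is a probability measure on $\Delta$ carried by the spanned hyperplanes if and only if the truth is the uniform triangle and $b=3/2$. In that case $L_b$ is the average of the arcsine laws on the three sides of $\cC$.
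\end{lemma}

\begin{remark}\label{rem:tri}
The exceptional case is explicit. For $n\ge1$, take the $3n$ topics
\[
\theta_j\cos^2\varphi_i+\theta_k\sin^2\varphi_i,\qquad \varphi_i=\frac{(2i-1)\pi}{4n},\quad i\in[n],\quad1\le j<k\le3,
\]
and give each the Dirichlet parameter $1/(2n)$. On each side these are the Gauss--Chebyshev nodes, which are exact up to degree $2n-1$. By \eqref{eq:match}, this model is a $(2n-1)$-match of the uniform triangle.
\end{remark}

\subsection{Remarks on related work}

The use of inverse bounds in Wasserstein distance follows \cite{Ng13}. For LDA with known concentration, tensor methods recover linearly independent topics from three words \cite{AGHKT}. Do et al.\ \cite{DCTN} extend the underlying moment identities to all orders, and thereby transfer to LDA the identifiability theory for mixtures of products \cite{VS}.

For unknown concentration, Jiang \cite{Jiang} shows that three words suffice among models with at least three linearly independent topics. The closest work is that of Nguyen and Ho \cite{NH}. They take $K=K_0$, with Dirichlet parameters in a compact subset of $(0,\infty)$, and obtain the threshold $2K$ together with the optimal dependence of the rates on topic separation. We do not study separation. Part (a) of Theorem~\ref{thm:main} extends their argument to over-fitted models with arbitrarily small weights, and we claim no new method for that part. The remaining parts, and Lemmas~\ref{lem:local}--\ref{lem:rigid}, are new to our knowledge.

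Several tools are classical. The multivariate form of \eqref{eq:L} is the Markov--Krein correspondence \cite{KT}. Letac and Piccioni \cite{LP} vary the concentration with the base measure fixed, whereas we fix the law of the mean. Proposition~\ref{prop:known} uses nonnegative polynomial certificates as in \cite{dCG,WY}. Counting quadrature nodes by Carath\'eodory's theorem and by peaked polynomials is standard in moment theory. Removing the logarithm from the contraction rate through volume asymptotics is an idea of singular learning theory \cite{Wat}.

\section{Identifiability and inverse bounds in over-fitted LDA}\label{sec:inv}

Partition $\Delta$ into the Voronoi cells $\cV_k$ of the true topics, and set
\[
\cD(G)=\sum_{k=1}^{K_0}\Big(|G(\cV_k)-w_k|+\Big\|\int_{\cV_k}(\theta-\theta_k)\,dG\Big\|+\int_{\cV_k}\|\theta-\theta_k\|^2dG\Big).
\]
Moving the mass of each cell to its topic shows that $W_2^2(G,G_0)\lesssim\cD(G)$. For $G\in\cO_{K_0}$ we also have $W_1(G,G_0)\lesssim\cD(G)$, because each cell holds exactly one atom once $\cD(G)$ is small.

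\subsection{Known concentration}

\begin{proposition}\label{prop:known}
If $N\ge2(K_0-d+1)$, then for all $G\in\cO_\infty$,
\[
\cD(G)\lesssim\|G-G_0\|_N\lesssim d_{TV}(p_{a,G,N},p_{0,N}).
\]
If each true topic has an anchor word, that is, a word used by no other true topic, then $W_2^2(G,G_0)\lesssim d_{TV}(p_{a,G,2},p_{0,2})$ for all $G\in\cO_\infty$.
\end{proposition}

\begin{remark}\label{rem:sharp}
\begin{enumerate}
\item[(i)] The length is at most $2K_0$ and does not depend on $K$, whereas \cite[Theorem~2]{DCTN} requires $K_0+K-1$. The over-fitted bound under anchor words was left open there.
\item[(ii)] The length $2(K_0-d+1)$ is optimal for every pair $(K_0,d)$. Suppose that $n=K_0-d+1$ of the topics are collinear and interior to $\Delta$. They can be replaced by $n+1$ points of the same line without changing the moments up to order $2n-1$ (the upper principal representation \cite{KS}). This gives a $(2n-1)$-match with $K_0+1$ topics.
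\end{enumerate}
\end{remark}

\subsection{Unknown concentration}

The inverse bound that we seek is
\begin{equation}\label{eq:inv}
d_{TV}(p_{b,G,N},p_{0,N})\gtrsim\min\{|b-a|,1\}+\cD(G).
\end{equation}
The reverse inequality holds for every $N$ by Taylor expansion, so the right side cannot be improved. If \eqref{eq:inv} holds for one length, it holds for all greater lengths by marginalization.

\begin{definition}
For $K\ge K_0$, let $\fN(K)$ be the least $N$ such that \eqref{eq:inv} holds for all $b\ge0$ and $G\in\cO_K$. Let $\Nid(K)$ be the least $N$ such that $(a,G_0)$ is the only $N$-match with $b>0$ and $G\in\cO_K$.
\end{definition}

Clearly $\Nid(K)\le\fN(K)$.

\begin{theorem}\label{thm:main}
Let $K\ge K_0\ge2$.
\begin{enumerate}
\item[(a)] We have $\fN(K)\le2K$. If $d=1$, then $\Nid(K)=\fN(K)=2K$.
\item[(b)] If $K\le\binom{d+2}{2}-2$, then $\fN(K)\le2(K_0-d+1)$. In particular, $\fN(K)\le4$ if the true topics are linearly independent and $K\le K_0(K_0+1)/2-2$.
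\item[(c)] Unless the truth is the uniform triangle, there is a constant $C=C(a,G_0)$ such that
\[
(d!\,K)^{1/d}-d<\Nid(K)\le\fN(K)\le CK^{1/d}\qquad\text{for all }K\ge K_0.
\]
\item[(d)] If the truth is the uniform triangle, then for all large $K$,
\[
2\lfloor K/3\rfloor\le\Nid(K)\le\fN(K)\le2\lfloor K/3\rfloor+2.
\]
\item[(e)] If $d\ge2$ and $N\ge N_0$, then \eqref{eq:inv} holds for all $b\ge a-\epsilon_0$ and all $G\in\cO_\infty$, with $N_0$ and $\epsilon_0$ as in Lemma~\ref{lem:local}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
True topics & $a$ known, \cite{DCTN} & $a$ known, here & $a$ unknown, here\\
\hline
Collinear & $K_0+K-1$ & $2K_0$ & exactly $2K$\\
Affine dimension $d$ & $K_0+K-1$ & $2(K_0-d+1)$ & $\asymp K^{1/d}$\\
Linearly independent & $4$ & $4$ & $\asymp K^{1/(K_0-1)}$\\
Uniform triangle & $4$ & $4$ & $2K/3+O(1)$\\
\hline
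\end{tabular}
\caption{Document lengths for the inverse bound with $K>K_0$ fitted topics. The two middle columns are upper bounds. The last row is the only exception to the two rows above it.}
\end{table}

\begin{remark}
\begin{enumerate}
\item[(i)] Part (b) covers substantial over-fitting. With $10$ linearly independent topics, four words suffice for up to $53$ fitted topics. If the topics are interior to $\Delta$ and $K>K_0$, three words do not suffice, by Remark~\ref{rem:sharp}(ii).
\item[(ii)] Part (e) locates the cause of the growth in (c) and (d). When $d\ge2$, it is due entirely to fitted concentrations that are smaller than $a$ by a fixed amount.
\end{enumerate}
\end{remark}

\section{Posterior contraction rates in LDA}\label{sec:post}

We observe $m$ independent documents $X^{[m]}$ with law $p_{0,N}$. Let $\vartheta$ collect the concentration $b$, the $K$ weights and the $K$ topics of the fitted model, and let $\Pi$ be a prior on $\vartheta$. We use two conditions.
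\begin{enumerate}
\item[\textbf{(P1)}] For some $\vartheta_0$ representing $(a,G_0)$ and some $\kappa>0$, we have $\Pi(\|\vartheta-\vartheta_0\|\le\epsilon)\ge\epsilon^\kappa$ for all small $\epsilon$.
\item[\textbf{(P2)}] On each bounded set, $\Pi$ has a density that lies between two positive multiples of a semialgebraic function.
\end{enumerate}
Independent Dirichlet priors on the weights and topics, with a gamma prior on $b$, satisfy (P1). They satisfy (P2) if their shape parameters are rational.

\begin{theorem}\label{thm:post}
Fix $K\ge K_0\ge2$ and $N\ge\fN(K)$. Under (P1) there is a constant $C$ such that, with $\epsilon_m=C\sqrt{\log m/m}$,
\[
\Pi\big(|b-a|+\cD(G)\ge\epsilon_m\mid X^{[m]}\big)\to0\quad\text{in probability.}
\]
Under (P1) and (P2) the same holds with $\epsilon_m=M_m/\sqrt m$, for every $M_m\to\infty$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] The concentration, the mass of each cell and its barycenter are learned at rate $m^{-1/2}$ despite the over-fitting. The rate for $G$ is $m^{-1/4}$ in $W_2$, and $m^{-1/2}$ in $W_1$ if $K=K_0$.
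\item[(ii)] Unlike \cite[Theorem~3]{DCTN}, the result allows true topics on the boundary of $\Delta$. On the other hand, that theorem lets $N$ grow with $m$, while here $N$ is fixed.
\end{enumerate}
\end{remark}

\section{Discussions and future work}\label{sec:disc}

Theorem~\ref{thm:main} gives the order of the required document length for every true parameter with $K_0\ge2$. It gives the leading constant only for collinear topics and for the uniform triangle. In the remaining cases the constant is governed by the smallest positive quadrature rules for the functionals $L_b$, and we have not determined it. The constants $C$ in (c) and $N_0$ in (e) come from compactness and are not explicit. It would be useful to know how they depend on $K_0$, and whether the range of $K$ in (b) has the optimal order.

\section{Proofs of the regularity and rigidity lemmas}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:reg}}

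By continuity we may assume $b>0$. All constants in this proof are independent of $b$. Write $|z|=(|z_1|,\dots,|z_{K_0}|)$.

\step{Step 1: A lower bound in the half-plane.} We claim that
\begin{equation}\label{eq:zero}
|J(z)|\ge J(|z|)\qquad\text{if }\re z_k>0\text{ for all }k.
\end{equation}
The function $g(u)=u^{s-1}\prod_k(z_k+u)^{-\alpha_k}$ is holomorphic and zero-free near every point of $\{\re u\ge0,\ u\ne0\}$. Its modulus has order $|u|^{s-1}$ at $0$ and $|u|^{-b-1}$ at $\infty$. So the length element $|g(u)||du|$ makes the closed half-plane, with $\infty$ added, a compact length space. Let $\Gamma$ be a shortest path from $0$ to $\infty$.

Away from $0$ and $\infty$, the primitive $W(u)=\int_0^ug$ is a local isometry into the Euclidean plane, and $W(\infty)=J(z)$. Let $u=-it$ run along the boundary, with the half-plane on its left. The tangent of the image curve turns left at the rate
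\[
-\re\frac{g'(u)}{g(u)}=\sum_k\alpha_k\re\frac1{z_k+u}>0.
\]
Hence every point other than $0$ and $\infty$ has a neighborhood in the closed half-plane that $W$ maps bijectively onto a convex set. A shortest path in a convex set is straight. So $W\circ\Gamma$ is locally, and therefore globally, a segment traversed monotonically. Consequently
\[
|J(z)|=\int_\Gamma|g(u)||du|\ge\int_\Gamma|u|^{s-1}\prod_k(|z_k|+|u|)^{-\alpha_k}\,\big|d|u|\big|\ge J(|z|).
\]

\step{Step 2: A wider sector.} If $|\arg z_k|\le3\pi/4$ and $u>0$, then $|z_k+u|\ge\cos(3\pi/8)(|z_k|+u)$. Since $J$ is homogeneous of degree $-b$, Euler's identity gives
\[
\sum_k|z_k\partial_kJ(z)|\le C\sum_k|z_k|\,\big|(\partial_kJ)(|z|)\big|=CbJ(|z|).
\]
Rotating each $z_k$ by an angle of at most $2\delta$ within this region therefore changes $J$ by at most $2\delta CaJ(|z|)$. For a small fixed $\delta>0$, \eqref{eq:zero} now yields
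\begin{equation}\label{eq:sector}
|J(z)|\ge\tfrac12J(|z|),\qquad|z_k\partial_k\log J(z)|\le Cb\qquad\text{if }|\arg z_j|<\pi/2+2\delta\text{ for all }j.
\end{equation}
By Cauchy's estimates, for every multi-index $\mathbf n\ne0$,
\begin{equation}\label{eq:cauchy}
|\partial^{\mathbf n}\log J(z)|\le C_{\mathbf n}\,b\prod_k|z_k|^{-n_k}\qquad\text{on }\Sigma=\{|\arg z_j|<\pi/2+\delta\text{ for all }j\}.
\end{equation}

\step{Step 3: Decay in every variable.} For each spanned hyperplane $E$ choose an affine function $\ell^E$ with zero set $E$ in $\cA$. Put $M=2K_0^2$ and $\phi=\prod_E(\ell^E)^M$, and let $n$ be the number of affine factors of $\phi$, which is even.

The function $\Psi=\prod_E(\partial_{\ell^E})^M\log J$ is a linear combination of terms $\partial^{\mathbf n}\log J$ with $|\mathbf n|=n$ and $\sum_{\theta_k\notin E}n_k\ge M$ for every $E$. For such a term, the topics with $n_k\ge2K_0$ lie in no spanned hyperplane. They therefore contain an affine basis $(\theta_j)_{j\in B}$ of $\cA$. For each $k$ with $n_k=0$, write $\theta_k=\sum_{j\in B}c_{kj}\theta_j$ with $\sum_jc_{kj}=1$, and multiply the term by $\sum_{j\in B}c_{kj}z_j/z_k$. This factor equals $1$ when $z$ is the vector of values of an affine function.

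We obtain a function $\widetilde\Psi$ that agrees with $\Psi$ on affine functions. It is holomorphic on $\Sigma$ and homogeneous of degree $-n$. By \eqref{eq:cauchy}, it is a finite sum of holomorphic terms, each bounded by $Cb\prod_k|z_k|^{-n_k'}$ with all $n_k'\ge1$.

\step{Step 4: Laplace inversion.} For $x\in(0,\infty)^{K_0}$ set
\[
\lambda(x)=(2\pi i)^{-K_0}\int e^{\langle z,x\rangle}\widetilde\Psi(z)\,dz.
\]
Here $z_k$ runs upward along the rays $\arg z_k=\pm(\pi+\delta)/2$, joined through the right half-plane by an arc of radius $1/x_k$. Each term of $\widetilde\Psi$ contributes at most $Cb\prod_kx_k^{n_k'-1}$. Cauchy's formula in each variable gives $\widetilde\Psi(z)=\int e^{-\langle z,x\rangle}\lambda(x)\,dx$ for $z\in(0,\infty)^{K_0}$. As $\lambda$ is homogeneous of degree $n-K_0$, this becomes
\[
\widetilde\Psi(z)=(n-1)!\int\langle z,q\rangle^{-n}\lambda(q)\,dq,
\]
where the integral is over the unit simplex, on which $|\lambda|\le Cb$. Apply $\partial_\ell^j$ at $z=\one$ and use \eqref{eq:der}. This gives
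\[
bL_b(\phi P)=\int P\Big(\sum_kq_k\theta_k\Big)\lambda(q)\,dq
\]
for $P=\ell^j$, and hence for all polynomials. The image of $dq$ under $q\mapsto\sum_kq_k\theta_k$ has a bounded density on $\cC$, which proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:rigid}}

For the uniform triangle and $b=s=3/2$, partial fractions give
\[
J(z)=\frac{\pi}{(\sqrt{z_1}+\sqrt{z_2})(\sqrt{z_1}+\sqrt{z_3})(\sqrt{z_2}+\sqrt{z_3})}.
\]
The mean of $\log z$ under the arcsine law on $[\theta_j,\theta_k]$ is $2\log((\sqrt{z_j}+\sqrt{z_k})/2)$. By \eqref{eq:L} and \eqref{eq:J}, $L_{3/2}$ is the average of the three arcsine laws.

Conversely, suppose that $\beta=bL_b$ is a positive measure on $\Delta$ carried by the spanned hyperplanes. By Lemma~\ref{lem:1d}(b) it is supported in $\cC$. By analytic continuation,
\begin{equation}\label{eq:exp}
J(z)=J(\one)\exp\Big(-\int\log z\,d\beta\Big)
\end{equation}
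for complex affine $z$ with $\re z>0$ on $\cC$. Call an affine subspace $X\subset\cA$ \emph{heavy} if $\alpha(X)>s$. For heavy $X$, define $J_X$ like $J$, with the same $s$ but using only the topics in $X$. Thus $J_\cA=J$.

\step{Step 1: Restriction to a subspace.} We show that $\beta(X)=\max\{\alpha(X)-s,0\}$, and that for heavy $X$,
\begin{equation}\label{eq:restr}
J_X(z)=J_X(\one)\exp\Big(-\int_X\log z\,d\beta\Big).
\end{equation}
Choose a real affine $\ell$ that vanishes on $X$ and at no topic outside $X$, with $\beta(\{\ell=0\}\setminus X)=0$. Almost every $\ell$ vanishing on $X$ qualifies. Let $\tau\to\infty$. If $X$ is heavy and $z$ is positive, dominated convergence gives
\begin{equation}\label{eq:lim}
J(z+i\tau\ell)\prod_{\theta_k\notin X}(i\tau\ell_k)^{\alpha_k}\to J_X(z).
\end{equation}
By \eqref{eq:exp}, $J(z+i\tau\ell)/J(1+i\tau\ell)\to\exp(-\int_X\log z\,d\beta)$. This proves \eqref{eq:restr} for positive $z$, and it extends analytically. Taking $z$ constant gives $\beta(X)=\alpha(X)-s$.

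If $X$ is not heavy, then
\[
|J(1+i\tau\ell)|\lesssim\int_0^\infty u^{s-1}(1+u)^{-\alpha(X)}(\tau+u)^{\alpha(X)-a}du\lesssim\tau^{-b}\log\tau.
\]
By \eqref{eq:exp}, $-\log|J(1+i\tau\ell)|/\log\tau\to\beta(\ell\ne0)$. Hence $\beta(\ell\ne0)\ge b$, and $\beta(X)=0$.

\step{Step 2: No subspace of codimension two is heavy.} For a subspace $F$ of dimension $d-2$, let its \emph{pencil} be the set of hyperplanes $E\supset F$ that contain a topic outside $F$. The pencil has $r_F\ge2$ members, and they partition the topics outside $F$. Put $t_E=\alpha(E\setminus F)$.

Suppose that $F$ is heavy. Step 1 gives $\beta(F)+\sum_E\beta(E\setminus F)=\alpha(F)-s+\sum_Et_E=b$, so the pencil carries all of $\beta$. By \eqref{eq:restr}, $J/J_F=C\prod_E(J_E/J_F)$ for a constant $C$. Evaluate this at $1+i\tau\ell$, with $\ell$ vanishing on $F$ and at no other topic. The limit \eqref{eq:lim} and its analogue for each $J_E$ show that $C=1$. At $z=1$ the identity then reads
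\[
\E\prod_E(1+U)^{-t_E}=\prod_E\E(1+U)^{-t_E},
\]
where $U$ has density proportional to $u^{s-1}(1+u)^{-\alpha(F)}$. This is impossible, because positive strictly decreasing functions of $U$ are strictly positively correlated.

It follows that distinct hyperplanes meet in $\beta$-null sets. So $\beta$ is the sum of its restrictions to the heavy hyperplanes, and
\begin{equation}\label{eq:prod}
\log J=\sum_{E\text{ heavy}}\log J_E+\text{constant}.
\end{equation}

\step{Step 3: An identity at each ridge.} A \emph{facet} or \emph{ridge} is the affine hull of a face of $\cC$ of dimension $d-1$ or $d-2$, respectively. For a ridge $F$ put $\gamma=\gamma_F=s-\alpha(F)\ge0$. Assume $\gamma>0$, and let $\ell$ vanish on $F$ and be positive at the other topics. For heavy $X\supset F$ define
\[
I_X(\ell)=\int_0^\infty u^{\gamma-1}\prod_{\theta_k\in X\setminus F}(1+u/\ell_k)^{-\alpha_k}du.
\]
We claim that
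\begin{equation}\label{eq:ridge}
\frac1{I_\cA(\ell)}=\sum_{E\supset F,\ E\text{ a heavy hyperplane}}\frac1{I_E(\ell)}.
\end{equation}

Let $X$ be $\cA$ or a heavy hyperplane, and put $n=\lfloor\gamma\rfloor+1$. We have $J_X(\ell+\epsilon)=\int_0^\infty u^{s-1}g(u+\epsilon)\,du$ with $g(v)=\prod_{\theta_k\in X}(\ell_k+v)^{-\alpha_k}$, and $g^{(j)}(v)=O(v^{-\alpha(X\cap F)-j})$ as $v\to0$. As $\epsilon\downarrow0$, the function $J_X(\ell+\epsilon)$ therefore has a finite positive limit, and its derivatives in $\epsilon$ of order less than $n$ are $O(\log(1/\epsilon))$.

If $X\not\supset F$, then $\alpha(X\cap F)<\alpha(F)$, and the $n$th derivative is $o(\epsilon^{\gamma-n})$. If $X\supset F$, the substitution $u=\epsilon v$ shows that the $n$th derivative is asymptotic to
\[
c\,\epsilon^{\gamma-n}\prod_{\theta_k\in X\setminus F}\ell_k^{-\alpha_k},\qquad c=(-1)^n\frac{\Gamma(s)\Gamma(n-\gamma)}{\Gamma(\alpha(F))}\ne0.
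\]
So $\epsilon^{n-\gamma}\partial_\epsilon^n\log J_X(\ell+\epsilon)$ tends to $0$ in the first case and to $c/I_X(\ell)$ in the second. Together with \eqref{eq:prod}, this proves \eqref{eq:ridge}.

The topics in $E\setminus F$ lie on one side of $F$. Hence $I_E(\ell)$ is a positive constant times $\ell_k^\gamma$, for any fixed $\theta_k\in E\setminus F$. So \eqref{eq:ridge} extends analytically to complex $\ell$ that vanish on $F$ and have positive real part at the other topics.

\step{Step 4: Every $E$ in the pencil of a ridge $F$ is heavy, and $\beta(E)\ge\gamma_F$.} By Step 1 we must show $t_E>\gamma$ and $t_E\ge2\gamma$. This is clear if $\gamma=0$, so let $\gamma>0$ and write $t=t_E$. Fix a real $\ell^0$ as in Step 3 and a real affine function $\ell^E$ with zero set $E$. Take $\ell=\epsilon\ell^0+i\ell^E$ and let $\epsilon\downarrow0$. Then
\[
I_\cA(\ell)=\int_0^\infty u^{\gamma-1}f(u/\epsilon)g_\epsilon(u)\,du,
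\]
where
\[
f(v)=\prod_{\theta_k\in E\setminus F}(1+v/\ell^0_k)^{-\alpha_k},\qquad g_\epsilon(u)=\prod_{\theta_k\notin E}(1+u/\ell_k)^{-\alpha_k}.
\]
Uniformly in $\epsilon\le1$ we have $|g_\epsilon(u)|\lesssim(1+u)^{\alpha(E)-a}$ and $|1-g_\epsilon(u)|\lesssim\min\{u,1\}$. So $I_\cA(\ell)\to0$ by dominated convergence. The terms of \eqref{eq:ridge} that belong to hyperplanes other than $E$ stay bounded. Therefore $E$ is heavy, that is, $t>\gamma$, and $1/I_\cA-1/I_E=O(1)$. Since $I_E(\ell)$ is a constant times $\epsilon^\gamma$, we get
\begin{equation}\label{eq:diff}
I_E-I_\cA=\int_0^\infty u^{\gamma-1}f(u/\epsilon)\big(1-g_\epsilon(u)\big)\,du=O(\epsilon^{2\gamma}).
\end{equation}

When $E$ is a facet, the same argument applies to the real function $\ell=\epsilon\ell^0+\ell^E$ with $\ell^E\ge0$ on $\cC$. Then $1-g_\epsilon(u)\gtrsim\min\{u,1\}$, and the integral in \eqref{eq:diff} is $\gtrsim\epsilon^{\gamma+1}$. Every ridge lies in a facet, so $\gamma\le1$.

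Return to a general $E$ and suppose $t<2\gamma$. Then $0<t-\gamma<1$. As $\epsilon\downarrow0$, the function $\epsilon^{-t}f(u/\epsilon)$ increases to $Cu^{-t}$ with $C>0$. By dominated convergence,
\[
\epsilon^{-t}(I_E-I_\cA)\to C\int_0^\infty u^{\gamma-t-1}\big(1-g_0(u)\big)\,du.
\]
The limit has positive real part, because $|g_0(u)|<1$ for $u>0$. This contradicts \eqref{eq:diff}.

\step{Step 5: Counting mass.} For a ridge $F$ we have $b=\sum_Et_E-\gamma_F$, where $E$ runs over the pencil, while the pencil carries the mass $\sum_E(t_E-\gamma_F)$. So the hyperplanes not containing $F$ carry the mass $(r_F-1)\gamma_F$.

Let $F$ and $F'$ be distinct ridges of a facet $E$. The members of the pencil of $F'$ other than $E$ do not contain $F$, and by Step 4 they carry at least $(r_{F'}-1)\gamma_{F'}$. Thus $(r_F-1)\gamma_F\ge(r_{F'}-1)\gamma_{F'}$, and by symmetry equality holds. This has two consequences:
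\begin{enumerate}
\item[(1)] every heavy hyperplane contains $F$ or $F'$;
\item[(2)] $\beta(E')=\gamma_{F'}$ for every $E'\ne E$ in the pencil of $F'$.
\end{enumerate}
If $E$ had a third ridge, the other facet through that ridge would be heavy and would violate (1). A facet has at least $d$ ridges, so $d=2$. By (1), every side of the polygon $\cC$ meets the side $E$, so $\cC$ is a triangle.

Suppose that some topic is not a vertex. Choose a vertex such that this topic lies on neither side through it. The line joining the two points is heavy by Step 4, and it violates (1) for the opposite side. Hence $K_0=3$. Now (2) says that $\alpha_j+\alpha_k-s=s-\alpha_j$ for all $j\ne k$. So the $\alpha_k$ have a common value $c$, and $s=b=3c/2$.

Finally, apply $\partial_1\partial_2$ to \eqref{eq:prod} at $z=\one$. Only the side through $\theta_1$ and $\theta_2$ contributes on the right, and we obtain
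\[
c^2\Var\mathrm{Beta}\big(\tfrac{3c}2,\tfrac{3c}2\big)=c^2\Var\mathrm{Beta}\big(\tfrac c2,\tfrac{3c}2\big),\qquad\text{that is,}\qquad\frac1{4(3c+1)}=\frac3{16(2c+1)}.
\]
Thus $c=1$.\qed

\appendix

\section{Proofs of Lemmas~\ref{lem:1d} and~\ref{lem:local}}

\begin{proof}[Proof of Lemma~\ref{lem:1d}]
(a) Merge the topics on which $\ell$ takes the same value, and let $q$ be the resulting Dirichlet vector. Take logarithms in \eqref{eq:J} with $z=1-\tau\ell$, and differentiate in $b$ at $b=a$. As power series in $\tau$,
\[
\nu\big(\log(1-\tau\ell)\big)=\E\log\sum_k\frac{q_k}{1-\tau x_k}=\E\log\frac{\prod_{j<r}(1-\tau\xi_j)}{\prod_{k\le r}(1-\tau x_k)},
\]
where $\xi_j$ is the unique zero of $x\mapsto\sum_kq_k/(x-x_k)$ in $(x_j,x_{j+1})$. Comparing coefficients, and noting $\nu(1)=-1$, gives the formula. The event $\xi_j=x$ is a nontrivial linear condition on $q$, so it has probability zero.

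(b) The case $b=0$ holds because $\ell(\eta)$ has a density. Fix $N\ge2$. Let $\mathcal K$ be the compact set of polynomials of degree at most $N$ and unit norm that are nonnegative on $[x_1,x_r]$. Abbreviate $L_b(f(\ell))$ to $L_b(f)$.

Suppose that $b>0$ and $L_b\ge0$ on $\mathcal K$. Then $L_b$ agrees up to degree $N$ with a finitely supported probability measure $H$ on $[x_1,x_r]$ \cite{KS}. By \eqref{eq:var}, $H$ is not a point mass. The models $(b,H)$ and $(a,\ell_*G_0)$ have the same moments up to order $N$, so up to this degree they generate the same curve $b'\mapsto L_{b'}$. If $f\in\mathcal K$ and $L_b(f)=0$, then $f$ vanishes on the support of $H$. Part (a) applied to $(b,H)$ then gives $\partial_bL_b(f)<0$.

Taking $b=a$ and using the compactness of $\mathcal K$, we find that $L_b>0$ on $\mathcal K$ for all $b$ slightly below $a$. If this failed somewhere in $(0,a)$, there would be a largest $b$ at which it fails. There $L_b\ge0$ on $\mathcal K$ and $L_b(f)=0$ for some $f\in\mathcal K$, while $L_{b'}(f)>0$ for $b'\in(b,a)$. This contradicts $\partial_bL_b(f)<0$.
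\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
If the lemma fails, there are $b_j\uparrow a$ and $G_j\in\cO_\infty$ with $\|G_j-L_{b_j}\|_j=o(a-b_j)$. Then $\sigma_j=(b_jG_j-\alpha)/(a-b_j)$ converges to $\nu$ on every polynomial. Let $\omega=\prod_k\|\theta-\theta_k\|^2$. The measures $\omega\sigma_j$ are positive and converge weakly. Restrict their limit to $\Delta\setminus S$ and divide it by $\omega$. This gives a $\sigma$-finite positive measure $\nu_+$ such that $\nu(P)=\int P\,d\nu_+$ whenever $P=O(\dist(\cdot,S)^3)$.

Let $\ell$ be nonconstant on $S$, and apply Lemma~\ref{lem:1d}(a) to all $f$ divisible by $\prod_k(x-x_k)^4$. It follows that $\ell$ maps the restriction of $\nu_+$ to $\{\ell\notin\ell(S)\}$ onto the sum of the laws of the $\xi_j$. This image is atomless and has mass $|\ell(S)|-1$. For almost every $\ell$, the set $\{\ell\in\ell(S)\}$ is $\nu_+$-null and $|\ell(S)|=K_0$. So $\nu_+$ is atomless and has total mass $K_0-1$.

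For a direction $v$, let $U_v$ be the union of the lines $\Lambda$ parallel to $v$ that meet $S$. There are at least two such lines, since $d\ge2$. For almost every $\ell$ that is constant along $v$, the set $\{\ell\in\ell(S)\}$ differs from $U_v$ by a null set, and $|\ell(S)|$ is the number of these lines. Hence
\[
\nu_+(U_v)=K_0-|\ell(S)|=\sum_{\Lambda\subset U_v}(|\Lambda\cap S|-1).
\]
Different sets $U_v$ meet in finitely many points. Summing over the directions determined by pairs of topics gives $K_0-1\ge\sum_\Lambda(|\Lambda\cap S|-1)$, where $\Lambda$ runs over all lines through at least two topics. The lines through $\theta_1$ alone contribute $K_0-1$. As $d\ge2$ there is a further line, which is a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:known}}

The inequality $\|G-G_0\|_N\lesssim d_{TV}$ is \eqref{eq:match}. Put $n=K_0-d+1$ and complete $\theta_k$ to an affine basis of $\cA$ chosen from $S$. One affine function vanishes at the other $d$ basis points but not at $\theta_k$. Using one more affine factor for each remaining topic, we obtain $P_k\in\cP_{n-1}$ with $P_k(\theta_j)=1_{\{j=k\}}$. After replacing $P_1$ by $1-\sum_{k>1}P_k$, we may assume $\sum_kP_k=1$.

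The polynomial $\sum_kP_k^2\|\theta-\theta_k\|^2\in\cP_{2n}$ vanishes on $S$ and is at least $\dist(\theta,S)^2/K_0$. Hence $\int\dist(\theta,S)^2dG\lesssim\|G-G_0\|_{2n}$.

Given an affine $\ell$, choose an affine $\tilde\ell$ such that $P_k^2\tilde\ell$ has the same value and gradient as $\ell$ at $\theta_k$. This polynomial and its gradient vanish at the other topics, so $|P_k^2\tilde\ell-\ell1_{\cV_k}|\lesssim\dist(\theta,S)^2$. Integrate against $G-G_0$, with $\ell=1$ and with $\ell$ a coordinate of $\theta-\theta_k$. This bounds the other two terms of $\cD(G)$.

Now suppose that there are anchor words. Let $c_k(\theta)\ge0$ be the probability that $\theta$ gives to the $k$th anchor word, scaled so that $c_k(\theta_j)=1_{\{j=k\}}$. The quadratic
\[
\omega=\Big\|\theta-\sum_kc_k\theta_k\Big\|^2+\sum_{j\ne k}c_jc_k
\]
is nonnegative on $\Delta$ and vanishes there exactly on $S$. Near $\theta_k$ we have $c_j\lesssim\omega$ for $j\ne k$, so $\theta-c_k\theta_k=O(\sqrt\omega)$. Summing the coordinates gives $1-c_k=O(\sqrt\omega)$. Therefore $\dist(\theta,S)^2\lesssim\omega$ and $|2c_k-c_k^2-1_{\cV_k}|\lesssim\omega$ on $\Delta$. Integrating against $G-G_0$ bounds the first and third terms of $\cD(G)$ by a multiple of $\|G-G_0\|_2$, and these terms control $W_2^2$.\qed

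\section{Proof of Theorem~\ref{thm:main}}

\subsection{Reduction to the concentration}

Let $N\ge2(K_0-d+1)$ and $K_0\le K\le\infty$. We claim that \eqref{eq:inv} holds on $\cO_K$ under two conditions:
\begin{enumerate}
\item[(G)] every $N$-match with $G\in\cO_K$ has $b=a$;
\item[(L)] no sequence with $b_j\to a$, $b_j\ne a$ and $G_j\in\cO_K$ satisfies $\|G_j-L_{b_j}\|_N=o(|b_j-a|)$.
\end{enumerate}
If \eqref{eq:inv} fails, there is a sequence $(b_j,G_j)$ along which the ratio of its two sides tends to zero. Then $d_{TV}\to0$, and $b_j$ is bounded by \eqref{eq:var}. Every limit point is an $N$-match, so $b_j\to a$ by (G). By (L) and \eqref{eq:match}, $|b_j-a|\lesssim d_{TV}$. Proposition~\ref{prop:known} then gives
\[
\cD(G_j)\lesssim\|G_j-L_{b_j}\|_N+\|L_{b_j}-L_a\|_N\lesssim d_{TV},
\]
which is a contradiction. The same argument applies when $b$ is restricted to $[a-\epsilon_0,\infty)$.

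Here is a criterion for (L). \emph{Let $\cH\subset\cP_{\lfloor N/2\rfloor}$ be a subspace of dimension greater than $K$. If $\nu(f^2)>0$ for every nonzero $f\in\cH$ that vanishes on $S$, then (L) holds.} Indeed, a sequence violating (L) satisfies
\[
b_jG_j=\alpha+(a-b_j)\big(\nu+o(1)\big)\qquad\text{on }\cP_N.
\]
If $b_j>a$ infinitely often, take a nonzero $f\in\cH$ vanishing on $S$. Then $G_j(f^2)<0$ for some $j$, which is absurd. Otherwise, take $f_j\in\cH$ of unit norm vanishing on the support of $G_j$, and pass to a limit $f$. We have $0=\alpha(f_j^2)+(a-b_j)(\nu(f_j^2)+o(1))$ with $\alpha(f_j^2)\ge0$. So $\alpha(f^2)=0$ and $\nu(f^2)\le0$, contrary to the hypothesis.

\subsection{Parts (a) and (e)}

Take $\ell$ nonconstant on $S$, $N=2K$ and $\cH=\{f(\ell):\deg f\le K\}$. Lemma~\ref{lem:1d}(a) and the criterion give (L). If $(b,G)$ is an $N$-match with $b<a$, then by Lemma~\ref{lem:1d}(b) no nonzero element of $\cH$ vanishes on the support of $G$. So $G$ has more than $K$ atoms. If $b>a$, exchanging the two models shows that $G_0$ has more than $K$ atoms. This proves (G), and hence $\fN(K)\le2K$.

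If $d=1$ and $0<b<a$, Lemma~\ref{lem:1d}(b) shows that $L_b$ has a Gauss quadrature rule with $K$ nodes in $\cC$. By \eqref{eq:match} this is a $(2K-1)$-match, so $\Nid(K)\ge2K$.

When $N\ge2K_0$, the arguments for $b>a$ and for $b_j>a$ use no bound on the number of atoms of the fitted measure. (By Carath\'eodory's theorem, a general $G$ can first be replaced by a finitely supported measure with the same moments.) Lemma~\ref{lem:local} covers $a-\epsilon_0\le b<a$. This proves (e). It also shows that for $d\ge2$ and $N\ge N_0$, condition (L) holds for every $K$, and every $N$-match with $b\ne a$ has $b<a-\epsilon_0$.

\subsection{Part (b)}

Choose an affine map $y:\Delta\to\mathbb R^d$ with mean zero and identity covariance under $G_0$. Let $0\le b<a$ and $\rho_n=\prod_{i=1}^{n-1}(b+i)/(a+i)$. For $\ell=v^\top y$, expanding \eqref{eq:L} gives $L_b(\ell)=0$ and
\[
L_b(\ell^2)=\rho_2\|v\|^2,\qquad L_b(\ell^3)=\rho_3G_0(\ell^3),\qquad L_b(\ell^4)=\rho_4G_0(\ell^4)+\tfrac12(a\rho_4-b\rho_2^2)\|v\|^4.
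\]
The ratios $(b+i)/(a+i)$ increase with $i$. Hence $\rho_3^2\le\rho_2\rho_4$ and $a\rho_4-b\rho_2^2\ge3\rho_2^2(a-b)/(a+3)$.

Let $\cH$ consist of the polynomials $f=y^\top Ay+v^\top y+c$ with $A$ symmetric and $\tr A=0$. Its dimension is $\binom{d+2}2-1>K$. Write $R=y^\top Ay$. Polarization gives
\begin{align*}
L_b(f^2)&=\rho_4G_0(R^2)+2\rho_3G_0(R\,v^\top y)+\rho_2\|v\|^2+c^2+\tfrac13(a\rho_4-b\rho_2^2)\tr A^2\\
&\ge\rho_2^{-1}G_0\big((\rho_3R+\rho_2v^\top y)^2\big)+c^2+\rho_2^2\,\frac{a-b}{a+3}\,\tr A^2.
\end{align*}
This is positive for $f\ne0$. So a $4$-match with $b<a$ has more than $K$ atoms. A match has the same affine dimension as the truth, so exchanging the two models excludes $b>a$. This proves (G), since $2(K_0-d+1)\ge4$.

If $f\ne0$ vanishes on $S$, then $A\ne0$ and $L_a(f^2)=0$. Letting $b\uparrow a$ in the last display gives $\nu(f^2)>0$. The criterion gives (L).

\subsection{Part (c)}

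\step{Step 1: The lower bound.} The law $\mu_0=L_0$ has a density on $\cC$. Its moments up to order $N$ therefore form an interior point of the convex hull of the evaluations at points of $\cC$, in an affine space of dimension $\binom{N+d}d-1$. The same is true of $L_b$ for small $b>0$. Carath\'eodory's theorem gives an $N$-match with $0<b<a$ and at most $\binom{N+d}d$ atoms. So $N=\Nid(K)$ satisfies $K<\binom{N+d}d\le(N+d)^d/d!$.

\step{Step 2: Every atom of a match is light.} By (a) we may assume $d\ge2$. Choose coordinates $y$ on $\cA$ in which $\cA\cap\Delta$ has diameter at most $1$. The function
\[
D_n(t)=\frac{\sin((2n+1)\arcsin t)}{(2n+1)t}
\]
is a polynomial of degree $2n$, with $D_n(0)=1$ and $|D_n(t)|\le\min\{1,1/(n|t|)\}$ on $[-1,1]$. For $x\in\cA\cap\Delta$, the product $P_x(y)=\prod_iD_n(y_i-x_i)$ thus satisfies $P_x(x)=1$ and $\int_\cC P_x^2\lesssim n^{-d}$.

Let $N$ be large and take $n\asymp N$ with $4nd+\deg\phi\le N$. If $(b,G)$ is an $N$-match with $b<a$, then Lemma~\ref{lem:reg} gives
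\[
\phi(x)G(\{x\})\le G(\phi P_x^2)=L_b(\phi P_x^2)\le CN^{-d}.
\]
Since $G$ is supported in $\cA$, it follows that for $G\in\cO_K$,
\begin{equation}\label{eq:count}
G(\phi)\le CKN^{-d},
\end{equation}
with $C$ independent of $b$, $K$ and $N$.

\step{Step 3: Passing to the limit.} Suppose that $N_j\to\infty$ and that $(b_j,G_j)$ is an $N_j$-match with $b_j\ne a$ and $o(N_j^d)$ atoms. By the proof of (e), $b_j<a-\epsilon_0$ for large $j$. Along a subsequence, $b_j\to b\in[0,a)$ and $G_j\to H$ weakly. Then $H=L_b$ on all polynomials, and $H(\phi)=0$ by \eqref{eq:count}. So $H$ is carried by the spanned hyperplanes. This is impossible for $b=0$, because $\mu_0$ has a density. By Lemma~\ref{lem:rigid}, the truth is the uniform triangle and $b=3/2$.

For every other truth there is therefore a constant $c>0$ such that (G) holds whenever $N$ is large and $K\le cN^d$. Condition (L) holds for $N\ge N_0$. Hence $\fN(K)\le CK^{1/d}$.

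\subsection{Part (d)}

The lower bound is Remark~\ref{rem:tri}. For the upper bound, consider matches $(b_j,G_j)$ as in Step 3 above, so that $b_j\to3/2$. We first show that $b_j=3/2$ for large $j$.

Write $J_s$ to show the dependence on $s$, and let $s\in[5/4,7/4]$ and $z$ lie in the sector of \eqref{eq:sector}. The function $z_k\partial_k\log J_s$ is homogeneous of degree zero, so we may scale the median of $|z_1|,|z_2|,|z_3|$ to $1$. The integrand of $J_s$ then has modulus $\lesssim u^{s-2}(1+u)^{-1}/\max_k|z_k|$, while $|J_s(z)|\gtrsim1/\max_k|z_k|$ by \eqref{eq:sector}. The operator $\partial_s$ inserts a factor $\log u$ in the integrand, and $z_k\partial_k$ inserts a bounded factor. Therefore
\[
|z_k\partial_k(\log J_s-\log J_{3/2})|\lesssim|b-3/2|.
\]
Let $\psi$ be the product of the three barycentric coordinates, so that $L_{3/2}(\psi P)=0$ for all $P$. Apply Cauchy's estimates and Step 4 of the proof of Lemma~\ref{lem:reg} to $\partial_1\partial_2\partial_3(\log J_s-\log J_{3/2})$. This gives
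\begin{equation}\label{eq:lip}
|L_b(\psi P)|\lesssim|b-3/2|\int_\cC|P|.
\end{equation}

Suppose that $b_j\ne3/2$ along a subsequence. The argument for \eqref{eq:count}, with $\psi^2$ in place of $\phi$ and \eqref{eq:lip} in place of Lemma~\ref{lem:reg}, gives $G_j(\psi^2)=o(|b_j-3/2|)$. Hence $L_{b_j}(\psi^2P)=o(|b_j-3/2|)$ for each $P$. So $L'=\partial_bL_b|_{b=3/2}$ annihilates all multiples of $\psi^2$. By \eqref{eq:lip}, the map $P\mapsto L'(\psi P)$ is continuous in $L^1(\cC)$, and the polynomial multiples of $\psi$ are dense in that space. Thus $L'(\psi)=0$. But by \eqref{eq:der}, $2bL_b(\psi)$ is the third cumulant of $\mathrm{Beta}(b,3-b)$. This gives $L_b(\psi)=(3-b)(3-2b)/540$, whose zero at $3/2$ is simple, a contradiction.

Now let $K$ be large and put $n=\lfloor K/3\rfloor+1$. By what we have shown, a $2n$-match with $G\in\cO_K$ and $b\ne a$ has $b=3/2$. The quadratic form $f\mapsto L_{3/2}(f^2)$ on $\cP_n$ has rank $\binom{n+2}2-\binom{n-1}2=3n$, because its kernel on $\cA$ consists of the multiples of $\psi$. The form $f\mapsto G(f^2)$ has rank at most $K<3n$. So no such match exists, (G) holds, and $\fN(K)\le2n$.\qed

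\section{Proof of Theorem~\ref{thm:post}}

Write $p_0=p_{0,N}$, let $p_\vartheta$ be the fitted document law, and let $\hat p$ be the empirical law of the documents. Put $h=d_H(p_\vartheta,p_0)$ and $v(t)=\Pi(h^2\le t)$. By \eqref{eq:inv}, it suffices to prove the stated rates for $h$.

Almost surely $\hat p$ vanishes where $p_0$ does. With probability at least $1-M^{-2}$ we also have $\|\hat p-p_0\|_2\le M/\sqrt m$. On this event, for large $m$,
\[
d_{KL}(\hat p\,\|\,p_\vartheta)\ge2d_H^2(\hat p,p_\vartheta)\ge h^2-C_M/m.
\]
If moreover $h^2\le1/m$, the chi-square bound gives
\[
d_{KL}(\hat p\,\|\,p_\vartheta)\le\sum_{x:\,p_0(x)>0}\frac{(\hat p(x)-p_\vartheta(x))^2}{p_\vartheta(x)}+\sum_{x:\,p_0(x)=0}p_\vartheta(x)\le\frac{C_M}m.
\]
The likelihood is proportional to $\exp(-m\,d_{KL}(\hat p\,\|\,p_\vartheta))$. Therefore
\begin{equation}\label{eq:post}
\Pi\big(h^2\ge R/m\mid X^{[m]}\big)\le\frac{e^{2C_M}}{v(1/m)}\int_{h^2\ge R/m}e^{-mh^2}d\Pi.
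\end{equation}
Since $h^2\lesssim\|\vartheta-\vartheta_0\|$, condition (P1) gives $v(1/m)\gtrsim m^{-\kappa}$. The choice $R=(\kappa+1)\log m$ proves the first claim.

For the second claim, note that $h^2$ is a semialgebraic function of $\vartheta$, and that $\{h^2\le t\}$ is bounded for small $t$ by \eqref{eq:var}. We use the following theorem \cite{CM}: a finite integral of a semialgebraic function over a semialgebraic family of sets is a polynomial in globally subanalytic functions of the parameter and their logarithms. Such functions of one variable have convergent Puiseux expansions at $0$. So (P1) and (P2) give $v(t)\asymp t^\lambda|\log t|^j$ as $t\downarrow0$, for some $\lambda$ and $j$. It follows that $v(2t)\le Cv(t)$ for all $t>0$.

Split the integral in \eqref{eq:post} into the shells $2^iR\le mh^2<2^{i+1}R$. For $R\ge1$ this gives the bound
\[
C'e^{2C_M}\sum_{i\ge0}(2^{i+1}R)^{C'}e^{-2^iR},
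\]
which tends to $0$ as $R\to\infty$. Since $M$ is arbitrary, the second claim follows.\qed

\end{document}
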